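\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathfrak{Lie}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\GRT}{\mathsf{GRT}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\aKZ}{{\overline{\mathrm{KZ}}}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Etingof's conjecture on associators via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

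\begin{abstract}
Rossi and Willwacher joined the Knizhnik--Zamolodchikov, Alekseev--Torossian and anti-Knizhnik--Zamolodchikov associators by a one-parameter family of Drinfeld associators. They deduced that the weak form of a conjecture of Etingof is true and that its strong form is false.

We give a short proof of their theorem, including integral formulas for the family. The proof takes place on $\C\setminus\{0,1\}$, and its main step is an application of Liouville's theorem. It needs no Stokes formula on configuration spaces, no graph cohomology and no freeness theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Drinfeld associators can be obtained by parallel transport from two connections which look very different. The Knizhnik--Zamolodchikov (KZ) connection is rational, whereas the Alekseev--Torossian (AT) connection is an infinite sum of configuration space integrals. To compare the results one starts from the following facts, which are recalled in Section~\ref{s:rec}.
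\begin{enumerate}
\item[$i)$] The series $\Phi_\KZ(X,Y)$ and $\Phi_\aKZ=\Phi_\KZ(-X,-Y)$ are Drinfeld associators \cite{Dr}, and so is $\Phi_\AT$ \cite{AT,SW}.
\item[$ii)$] The Grothendieck--Teichm\"uller group $\GRT_1=\Exp(\grt_1)$ acts simply transitively on associators. Two elements $g,a\in\GRT_1$ are therefore defined by
\[
g\cdot\Phi_\KZ=\Phi_\aKZ,\qquad a\cdot\Phi_\KZ=\Phi_\AT .
\]
\item[$iii)$] The components $\sigma_3,\sigma_5,\dots$ of odd degree of $\log g$ belong to $\grt_1$.
\end{enumerate}
Let $\mathfrak s\subset\grt_1$ be the closed Lie subalgebra generated by $\sigma_3,\sigma_5,\dots$. It is free by a theorem of Brown \cite{Br}; for the recent proof of the Deligne--Drinfeld conjecture on $\grt_1$ itself, see \cite{OAI,W}. We use neither result.

\begin{Conj}[Etingof, see {\cite[Conjecture 1.3]{RW}}]\label{conj}\hfill
\begin{itemize}
\item (Weak form) $\log a\in\mathfrak s$.
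\item (Strong form) $g=a^2$.
\end{itemize}
\end{Conj}

The purpose of this paper is to reprove the theorem which decided this conjecture.

\begin{Thm}[Rossi--Willwacher {\cite[Theorem 1.4]{RW}}]\label{thm:main}
There exist Drinfeld associators $\Phi^t$, $t\in\R$, and elements $\tau_{2j+1}\in\grt_1$ of degree $2j+1$, $j\geq1$, with
\[
\Phi^0=\Phi_\KZ,\qquad \Phi^{\frac12}=\Phi_\AT,\qquad \Phi^1=\Phi_\aKZ
\]
and
\begin{equation}\label{eq:ode}
\p_t\Phi^t=\tau^t\cdot\Phi^t,\qquad \tau^t=\sum_{j\geq1}\bigl(t(1-t)\bigr)^{2j}\tau_{2j+1}.
\end{equation}
Moreover $\log a\in\mathfrak s$ and $g\neq a^2$. Thus Conjecture~\ref{conj} holds in its weak form and fails in its strong form.
\end{Thm}

The original proof is, to our knowledge, the only one in the literature; later papers such as \cite{Fe,BPP} take the theorem as an input. It applies a regularized Stokes theorem to singular forms on compactified configuration spaces, and it estimates the AT connection near all collisions of points. Membership in $\grt_1$ is reached through stable formality morphisms, graph cocycles and the map from graph cohomology to $\grt_1$. The inequality $g\neq a^2$ is obtained from Brown's theorem.

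Our proof has three steps. First, $\Phi_\AT$ is computed by the trees having a single leg at the moving point, and these are summed by one function $F=\sum F_n$ of one complex variable, with $\p\bp F=[\p F,\bp F]$. Second, Liouville's theorem shows that $F$ also satisfies a first order equation (Proposition~\ref{prop:key}). This gives \eqref{eq:ode}, with
\[
\tau_n=(1-2n)F_n(1).
\]
Third, the $\tau_n$ lie in $\grt_1$ simply because the two endpoints $\Phi^0$ and $\Phi^1$ are associators.

\begin{Rem}
Several ingredients come from earlier work. From \cite{RW} we take the rescaling of the $(1,0)$- and $(0,1)$-parts of the connection, the plan of writing its $t$-derivative as a gauge transformation, the reflection argument for parity and the test in degree $8$. Tree integrals like $F_n$ are Goncharov's Hodge correlators \cite{Go}, and the factor $2n-1$ is taken from his twistor connection. Kodani and Terashima \cite{KT} relate that connection to the KZ connection and suggest a comparison with \cite{RW}. Proposition~\ref{prop:key} and Lemma~\ref{lem:gauge} are one-variable counterparts of the differential equations of \cite{Go} and \cite[Section 8]{RW}. A projection onto trees like the one in Lemma~\ref{lem:rec} occurs in \cite{SW}, and a different formula for $\Phi_\AT$ in terms of Lie trees is given in \cite{Fu}. Finally, Brown, Panzer and Portner \cite{BPP} invert a Magnus expansion to deduce from Theorem~\ref{thm:main} that the $\tau_n$ are motivic.

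What we add is the Liouville argument, and the observation that this inversion makes the graph complex unnecessary in the proof of the theorem itself.
\end{Rem}

\begin{Rem}
The paper \cite{RW} also contains a companion theorem on stable formality morphisms and graph cocycles (Theorem 1.7 there). We do not treat it.
\end{Rem}

\subsection*{Structure of the paper}
Section~\ref{s:rec} contains the definitions and all the results on associators that we quote. The function $F$ is studied in Section~\ref{s:one}, and $\Phi^t$ is constructed in Section~\ref{s:fam}. Section~\ref{s:proof} completes the proof of Theorem~\ref{thm:main}. Appendix~\ref{app} checks the normalizations in low degree and is not needed for the proof.

\subsection*{Notation}
Let $\cA=\C\langle\!\langle X,Y\rangle\!\rangle$, with $X,Y$ of degree $1$, and let $\Lie_2\subset\cA$ be the completed free Lie algebra. We write $u_n$ for the component of degree $n$ of $u$, and $N$ for the derivation $u\mapsto\sum nu_n$. Limits, integrals and $O$-estimates are meant coefficient by coefficient. We put
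\[
U=\C\setminus\{0,1\},\qquad r(z)=\min(|z|,|z-1|),\qquad \p=\p/\p z,\qquad \bp=\p/\p\bar z,
\]
and $d^2w$ is Lebesgue measure. Let $\omega$ be a $1$-form on $U$ with values in a pro-nilpotent Lie algebra. Its parallel transport $P_\eps(\omega)$ is the value at $1-\eps$ of the solution of $dP=\omega P$ on the interval $(0,1)$ with $P(\eps)=1$.

\section{Recollections about Drinfeld associators}\label{s:rec}

\subsection{The Grothendieck--Teichm\"uller Lie algebra}\label{ss:grt}
Let $\mathfrak g\subset\Lie_2$ be the space of series without linear term. For $\psi\in\mathfrak g$ let $D_\psi$ be the continuous derivation of $\cA$ with $D_\psi X=0$ and $D_\psi Y=[Y,\psi]$, and set
\begin{equation}\label{eq:action}
\psi\cdot\Phi=\psi\Phi+D_\psi\Phi,\qquad\Phi\in\cA .
\end{equation}
This is a faithful representation of $\mathfrak g$ for the Ihara bracket
\[
\{\psi,\chi\}=D_\psi\chi-D_\chi\psi+[\psi,\chi].
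\]
It integrates to an action of the pro-unipotent group $G=\Exp(\mathfrak g)$. If $\Phi$ has constant term $1$, then $\Exp(\psi)\cdot\Phi-\Phi$ and $\psi$ have the same lowest component. Hence such a $\Phi$ has trivial stabilizer in $G$.

We shall not need the equations defining associators and $\grt_1$, but only the following statement.

\begin{Thm}[{\cite[Section 5]{Dr}}]\label{thm:Dr}
The Lie algebra $\grt_1$ is a closed graded subalgebra of $\mathfrak g$. The Drinfeld associators form a single orbit in $\cA$ of the group $\GRT_1=\Exp(\grt_1)\subset G$.
\end{Thm}

In \cite{RW} the same action of $\GRT_1$ is written in terms of twists; compare \cite[Section 9]{AT2}.

\subsection{The Knizhnik--Zamolodchikov associator}
By definition,
\[
\Phi_\KZ=\lim_{\eps\to0}\eps^{-Y/2\pi i}\,P_\eps(\omega_\KZ)\,\eps^{X/2\pi i},
\qquad
\omega_\KZ=\frac1{2\pi i}\Bigl(\frac Xz+\frac Y{z-1}\Bigr)dz .
\]

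\begin{Thm}[{\cite[Section 2]{Dr}}]\label{thm:KZ}
The limit exists, and $\Phi_\KZ$ and $\Phi_\aKZ$ are Drinfeld associators. One has $\Phi_\KZ(X,0)=1$, and for $n\geq2$ the coefficient of $X^{n-1}Y$ in $\Phi_\KZ$ is $-\zeta(n)/(2\pi i)^n$.
\end{Thm}

\subsection{The Alekseev--Torossian associator}
The Lie algebra $\tder_3$ consists of the triples $u=(u^{(1)},u^{(2)},u^{(3)})$ of Lie series in $X_1,X_2,X_3$ such that the linear part of $u^{(k)}$ does not involve $X_k$. A triple acts as the derivation $X_k\mapsto[X_k,u^{(k)}]$, and
\begin{equation}\label{eq:tder}
[u,v]^{(k)}=u(v^{(k)})-v(u^{(k)})+[u^{(k)},v^{(k)}].
\end{equation}
Put $t_{12}=(X_2,X_1,0)$ and $t_{23}=(0,X_3,X_2)$.

A \emph{Lie tree} $T$ is either a letter $X_j$ or a formal bracket $[T',T'']$ of two Lie trees. Its $m(T)$ brackets are its internal vertices, and each of them carries its own complex variable. Given points $z_1,z_2,z_3$ and a root position $z$, define a $(2m(T)+1)$-form by
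\[
\Theta_{X_j}(z)=\theta(z-z_j),\qquad
\Theta_{[T',T'']}(z)=\theta(z-w)\wedge\Theta_{T'}(w)\wedge\Theta_{T''}(w).
\]
Here $w$ is the variable of the outermost bracket, and
\[
\theta(z)=\frac{d\arg z}{2\pi}=\frac1{4\pi i}\Bigl(\frac{dz}z-\frac{d\bar z}{\bar z}\Bigr).
\]
Integrating over the internal variables, with the complex orientation, gives a $1$-form $\vartheta_T(z)$. These integrals converge absolutely, because angle forms extend to the compactified configuration spaces \cite[Section 5]{K}. The AT connection on the configuration space of $z_1,z_2,z_3$ is $d-\omega_\AT$, where $\omega_\AT$ is the $\tder_3$-valued form with components
\[
\omega_\AT^{(k)}=\sum_{T\neq X_k}2^{-m(T)}\,\vartheta_T(z_k)\,T .
\]
The factor $2^{-m(T)}$ compensates for the two orderings of each bracket. The signs are those for which $d-\omega_\AT$ is flat, as in \cite{RW}. From now on we restrict to $(z_1,z_2,z_3)=(0,z,1)$, so that $\omega_\AT$ is a form on $U$.

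\begin{Thm}[\cite{AT}, {\cite[Theorem 1]{SW}}]\label{thm:SW}
The limit of $P_\eps(\omega_\AT)$ as $\eps\to0$ exists and equals $\Phi_\AT(t_{12},t_{23})$ for a Drinfeld associator $\Phi_\AT\in\cA$.
\end{Thm}

This statement is the definition of $\Phi_\AT$.

\section{The AT connection in one complex variable}\label{s:one}

\subsection{A recursion for the weight forms}
Let $\omega=\omega_\AT^{(2)}(X,0,Y)$. Define functions $p,q,f\colon U\to\Lie_2$ by
\[
\omega_n=2^{1-2n}(p_n\,dz-q_n\,d\bar z),\qquad f=[p,q].
\]
In degree one $\omega_1=\theta(z)X+\theta(z-1)Y$, that is,
\[
p_1=\frac1{2\pi i}\Bigl(\frac Xz+\frac Y{z-1}\Bigr),\qquad
q_1=\frac1{2\pi i}\Bigl(\frac X{\bar z}+\frac Y{\bar z-1}\Bigr).
\]

\begin{Lem}\label{lem:rec}
We have $\Phi_\AT=\lim_{\eps\to0}P_\eps(\omega)$, and for $n\geq2$
\begin{equation}\label{eq:rec}
p_n(z)=\frac1\pi\int_\C\frac{f_n(w)}{z-w}\,d^2w,\qquad
q_n(z)=\frac1\pi\int_\C\frac{f_n(w)}{\bar z-\bar w}\,d^2w .
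\end{equation}
\end{Lem}

\begin{proof}
Let $\mathfrak h\subset\tder_3$ consist of the triples whose first and third entries vanish at $X_2=0$. Such a triple maps every generator, hence every Lie series, into the ideal generated by $X_2$. By \eqref{eq:tder}, $\mathfrak h$ is a subalgebra and $\rho(u)=u^{(2)}(X,0,Y)$ is a graded homomorphism $\mathfrak h\to\Lie_2$. It sends $t_{12},t_{23}$ to $X,Y$.

If $k\neq2$ and $T$ does not contain $X_2$, then $\Theta_T(z_k)$ does not involve $z$. It is a $(2m(T)+1)$-form in $2m(T)$ real variables, so it vanishes. Thus $\omega_\AT$ takes values in $\mathfrak h$, and applying $\rho$ to Theorem~\ref{thm:SW} gives the first claim.

For a tree $T=[T',T'']$ not containing $X_2$, Fubini's theorem gives
\[
\vartheta_T(z)=\int_{w\in\C}\theta(z-w)\wedge\vartheta_{T'}(w)\wedge\vartheta_{T''}(w).
\]
Sum over $T'$ and $T''$, using $m(T)=m(T')+m(T'')+1$. For $n\geq2$ this yields
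\[
\omega_n(z)=\int_{w\in\C}\theta(z-w)\wedge\tfrac12[\omega,\omega]_n(w).
\]
Since $\frac12[\omega,\omega]_n=-2^{2-2n}f_n\,dw\wedge d\bar w=2^{3-2n}\,i\,f_n\,d^2w$, this is \eqref{eq:rec}.
\end{proof}

\subsection{The potential and its singularities}

\begin{Lem}\label{lem:est}
For $n\geq2$ and every $\alpha\in(0,1)$ we have $f_n=O(r^{-1-\alpha})$ and $p_n,q_n=O(r^{-\alpha})$ on all of $U$.
\end{Lem}

\begin{proof}
The substitution $w=zv$ gives
\[
\int_\C\frac{d^2w}{|w|^{1+\alpha}\,|z-w|}=C_\alpha|z|^{-\alpha},\qquad C_\alpha<\infty .
\]
As $r(w)^{-1-\alpha}\leq|w|^{-1-\alpha}+|w-1|^{-1-\alpha}$, the bound on $f_n$ implies the bounds on $p_n,q_n$ by \eqref{eq:rec}.

We now use induction on $n$. Because $[X,X]=[Y,Y]=0$, we have $f_2=O(|z|^{-1}|z-1|^{-1})$. This is both $O(r^{-1})$ and $O(r^{-2})$, hence $O(r^{-1-\alpha})$. For $n\geq3$ consider a term $[p_j,q_k]$ of $f_n$. If $j$ or $k$ is $1$, bound its factors by $r^{-1}$ and $r^{-\alpha}$. Otherwise bound both by $r^{-(1+\alpha)/2}$.
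\end{proof}

Define $F=\sum_{n\geq1}F_n$ by
\begin{equation}\label{eq:F}
F_1=\frac{X\log|z|+Y\log|z-1|}{\pi i},\qquad
F_n(z)=\frac1\pi\int_\C\log\Bigl|1-\frac zw\Bigr|^2f_n(w)\,d^2w\quad(n\geq2).
\end{equation}
By Lemma~\ref{lem:est}, $f_n$ is locally in $L^{3/2}$ on $\C$, and the integrand is $O(|w|^{-5/2})$ as $w\to\infty$, locally uniformly in $z$. So for $n\geq2$ the logarithmic potential $F_n$ is continuous on $\C$ and smooth on $U$, with $F_n(0)=0$ and $\p\bp F_n=f_n$. Its first derivatives are the integrals \eqref{eq:rec}. Therefore, on $U$,
\begin{equation}\label{eq:pde}
\p F=p,\qquad\bp F=q,\qquad\bp p=\p q=[p,q].
\end{equation}
We set
\begin{equation}\label{eq:tau}
\xi=(1-2N)F,\qquad\tau=\sum_{n\geq2}\tau_n\in\mathfrak g,\qquad\tau_n=(1-2n)F_n(1).
\end{equation}
Integrate the bounds on $p_n,q_n$ along rays, with $\alpha=\frac12$ near $0$ and $1$, and with $\alpha=\frac23$ near $\infty$. This gives
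\begin{equation}\label{eq:asy}
\xi=\begin{cases}
-\frac1{\pi i}X\log|z|+O(|z|^{1/2}),& z\to0,\\[2pt]
-\frac1{\pi i}Y\log|z-1|+\tau+O(|z-1|^{1/2}),& z\to1,\\[2pt]
O(|z|^{1/3}),& z\to\infty.
\end{cases}
\end{equation}

\begin{Lem}\label{lem:par}
We have $F_n(\bar z)=(-1)^{n-1}F_n(z)$. In particular $\tau_n=0$ for even $n$.
\end{Lem}

\begin{proof}
This is clear for $n=1$. If it holds in all degrees $j<n$, then $p_j(\bar z)=(-1)^{j-1}q_j(z)$ and $q_j(\bar z)=(-1)^{j-1}p_j(z)$. Hence $f_n(\bar z)=(-1)^{n-1}f_n(z)$, and it remains to substitute $\bar w$ for $w$ in \eqref{eq:F}.
\end{proof}

\subsection{A first order equation}
Consider the derivation $\cD=\ad_\xi+D_\tau$ of $\Lie_2$, which depends on the point $z\in U$. The following proposition is the main step of the proof.

\begin{Prop}\label{prop:key}
On $U$ we have $(N-1)p=\cD p$ and $(N-1)q=-\cD q$.
\end{Prop}

\begin{proof}
Put $E=(N-1-\cD)p$ and $E'=(N-1+\cD)q$. The operators $N\pm\cD$ are derivations, and $\p\xi=(1-2N)p$, $\bp\xi=(1-2N)q$. So \eqref{eq:pde} gives
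\begin{equation}\label{eq:E}
\begin{aligned}
\bp E&=(N-1-\cD)[p,q]+[p,(1-2N)q]=[E,q]-[p,E'],\\
\p E'&=(N-1+\cD)[p,q]+[(1-2N)p,q]=[p,E']-[E,q].
\end{aligned}
\end{equation}

Next we bound $E$ and $E'$. Near $0$, the functions $p$ and $q$ equal $X/(2\pi iz)$ and $X/(2\pi i\bar z)$ up to $O(r^{-1/2})$. Near $1$ the same holds with $Y$ and $z-1$ in place of $X$ and $z$. The operator $N-1$ kills $X$ and $Y$, and by \eqref{eq:asy}
\[
\cD X=[\xi,X]=O(r^{1/2})\ \text{ near }0,\qquad
\cD Y=[\xi-\tau,Y]=O(r^{1/2})\ \text{ near }1 .
\]
Since also $\xi=O(|\log r|)$, both $E$ and $E'$ are $O(r^{-1/2}|\log r|)$ near $0$ and $1$. Near $\infty$ we have $p,q=O(|z|^{-2/3})$ and $\xi=O(|z|^{1/3})$, so $E$ and $E'$ tend to $0$.

Now let $n\geq1$ and suppose that $E$ and $E'$ vanish in degrees less than $n$. By \eqref{eq:E}, $E_n$ is holomorphic and $E'_n$ is antiholomorphic on $U$. Their singularities at $0$ and $1$ are removable, and they tend to $0$ at infinity. By Liouville's theorem $E_n=E'_n=0$.
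\end{proof}

\section{A family of connections and its parallel transport}\label{s:fam}

\subsection{The family and its derivative}
Let $\kappa=\kappa(t)=t(1-t)$, and for $u\in\Lie_2$ write $u^t=\sum_n\kappa^{n-1}u_n$. By Lemma~\ref{lem:par}, $\tau^t$ then has the form required in \eqref{eq:ode}. Define
\[
A^t=(1-t)\,p^t\,dz-t\,q^t\,d\bar z .
\]
Then $A^0=\omega_\KZ$ and $A^{\frac12}=\omega$, while $A^1=-\omega_\KZ$ on the interval $(0,1)$.

\begin{Lem}\label{lem:gauge}
We have $\p_tA^t=d\xi^t+[\xi^t,A^t]+D_{\tau^t}A^t$.
\end{Lem}

\begin{proof}
One computes
\begin{align*}
\p_t\bigl((1-t)\kappa^{n-1}\bigr)&=(1-2n)\kappa^{n-1}+(n-1)(1-t)\kappa^{n-2},\\
\p_t\bigl(-t\kappa^{n-1}\bigr)&=(1-2n)\kappa^{n-1}+(n-1)\,t\,\kappa^{n-2}.
\end{align*}
Substituting for $(n-1)p_n$ and $(n-1)q_n$ from Proposition~\ref{prop:key}, we get
\[
\p_tA^t_n=\kappa^{n-1}d\xi_n+\kappa^{n-2}\sum_{j+k=n}(\ad_{\xi_j}+D_{\tau_j})\bigl((1-t)p_k\,dz-t\,q_k\,d\bar z\bigr).
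\]
This is the claim, because $\kappa^{n-2}=\kappa^{j-1}\kappa^{k-1}$.
\end{proof}

\subsection{The regularized parallel transport}
Put
\[
\Phi^t_\eps=\eps^{-cY}\,P_\eps(A^t)\,\eps^{cX},\qquad c=\frac{1-2t}{2\pi i}.
\]

\begin{Prop}\label{prop:fam}
The limit $\Phi^t=\lim_{\eps\to0}\Phi^t_\eps$ exists for all $t\in\R$ and satisfies $\p_t\Phi^t=\tau^t\cdot\Phi^t$. Its values at $t=0,\frac12,1$ are $\Phi_\KZ$, $\Phi_\AT$, $\Phi_\aKZ$.
\end{Prop}

\begin{proof}
The operator $\delta=\p_t-D_{\tau^t}$ is a derivation which commutes with $d$. Let $P$ solve $dP=A^tP$ on $(0,1)$ with $P(\eps)=1$. By Lemma~\ref{lem:gauge}, $Q=\delta P-\xi^tP$ satisfies $dQ=A^tQ$. As $Q(\eps)=-\xi^t(\eps)$, it follows that $Q=-P\,\xi^t(\eps)$. At the point $1-\eps$ this reads
\[
\delta P_\eps(A^t)=\xi^t(1-\eps)\,P_\eps(A^t)-P_\eps(A^t)\,\xi^t(\eps).
\]
With $\ell=\frac1{\pi i}\log\eps$ we also have
\[
\delta(\eps^{cX})=-\ell X\eps^{cX},\qquad
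\delta(\eps^{-cY})=\tau^t\eps^{-cY}+\eps^{-cY}(\ell Y-\tau^t).
\]
The Leibniz rule and \eqref{eq:action} now give
\begin{equation}\label{eq:eps}
\p_t\Phi^t_\eps=\tau^t\cdot\Phi^t_\eps+R\,\Phi^t_\eps-\Phi^t_\eps\,R',
\end{equation}
where
\[
R=\eps^{-cY}\bigl(\xi^t(1-\eps)+\ell Y-\tau^t\bigr)\eps^{cY},\qquad
R'=\eps^{-cX}\bigl(\xi^t(\eps)+\ell X\bigr)\eps^{cX}.
\]
The middle factors are $O(\eps^{1/2})$ by \eqref{eq:asy}, and the coefficients of the outer factors are polynomials in $t$ and $\log\eps$. Hence $R,R'\to0$ as $\eps\to0$, locally uniformly in $t$.

Integrate \eqref{eq:eps} starting from $t=0$, where $\Phi^0_\eps\to\Phi_\KZ$. In degree $n$ the right-hand side involves only components of $\Phi^t_\eps$ of degree less than $n$. By induction on the degree, $\Phi^t_\eps$ converges locally uniformly in $t$, and
\[
\Phi^t=\Phi_\KZ+\int_0^t\tau^u\cdot\Phi^u\,du .
\]
Finally, $\Phi^{\frac12}_\eps=P_\eps(\omega)$ tends to $\Phi_\AT$ by Lemma~\ref{lem:rec}, and $\Phi^1_\eps=\Phi^0_\eps(-X,-Y)$ tends to $\Phi_\aKZ$.
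\end{proof}

\section{The proof of the main theorem}\label{s:proof}

So far we only know that $\tau_n\in\mathfrak g$ and $\Phi^t\in\cA$. Let $g_t\in G$ solve $\p_tg_t=\tau^tg_t$ with $g_0=1$. Proposition~\ref{prop:fam} gives $\Phi^t=g_t\cdot\Phi_\KZ$. Since $\Phi_\KZ$ has trivial stabilizer in $G$ (Subsection~\ref{ss:grt}),
\[
g_1=g,\qquad g_{\frac12}=a .
\]
The Magnus expansion \cite{Ma}, which here is a finite sum in each degree, states that
\begin{equation}\label{eq:magnus}
\log g_t=\int_0^t\tau^u\,du+\frac12\int_0^t\!\!\int_0^u\{\tau^u,\tau^v\}\,dv\,du+\cdots,
\end{equation}
where the omitted terms are integrals of Ihara brackets of three or more values of $\tau^\bullet$.

\subsection{The family of associators and the weak form}
Take $t=1$ in \eqref{eq:magnus}. In odd degree $n\geq3$ we find
\begin{equation}\label{eq:tri}
\sigma_n=b_n\tau_n+(\text{Ihara brackets of }\tau_3,\dots,\tau_{n-2}),\qquad b_n=\int_0^1\kappa^{n-1}dt>0 .
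\end{equation}
By induction on $n$, every $\tau_n$ lies in $\mathfrak s\subset\grt_1$. Then \eqref{eq:magnus} shows that $\log g_t\in\mathfrak s$ for all $t$. In particular $\log a\in\mathfrak s$. Moreover $g_t\in\GRT_1$, so $\Phi^t$ is a Drinfeld associator by Theorem~\ref{thm:Dr}. Together with Proposition~\ref{prop:fam}, this proves all of Theorem~\ref{thm:main} except $g\neq a^2$.

\subsection{The strong form}
In degree $8$, formula \eqref{eq:magnus} reads
\[
(\log g_t)_8=\gamma(t)\{\tau_3,\tau_5\},\qquad
\gamma(t)=\frac12\int_0^t\!\!\int_0^u\kappa(u)^2\kappa(v)^2\bigl(\kappa(v)^2-\kappa(u)^2\bigr)\,dv\,du .
\]
The substitution $(u,v)\mapsto(1-v,1-u)$ shows that $\gamma(1)=0$. On the other hand $\gamma(\frac12)<0$, because $\kappa$ increases on $[0,\frac12]$. So $\log g\neq2\log a$ as soon as $\{\tau_3,\tau_5\}\neq0$. By \eqref{eq:tri} we have $\sigma_3=b_3\tau_3$ and $\sigma_5=b_5\tau_5$, and it suffices to show that $\{\sigma_3,\sigma_5\}\neq0$.

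Let $I\subset\cA$ be the closed ideal generated by $Y$. For $\psi\in\mathfrak g$ we have $\psi\cdot1=\psi\in I$ and $\psi\cdot I\subset I^2$. As $\Phi_\KZ\in1+I$, it follows that
\[
\log g\equiv\Phi_\aKZ-\Phi_\KZ\pmod{I^2}.
\]
The part of $\sigma_n$ linear in $Y$ is a multiple of $Y_{n-1}$, where $Y_k=\ad_X^kY$. By Theorem~\ref{thm:KZ} the multiple is $2\zeta(n)/(2\pi i)^n\neq0$. Hence the part of $\{\sigma_3,\sigma_5\}$ quadratic in $Y$ is a nonzero multiple of
\[
\{Y_2,Y_4\}=\ad_X^4[Y,Y_2]-\ad_X^2[Y,Y_4]+[Y_2,Y_4]=2[Y_1,Y_5]+5[Y_2,Y_4].
\]
The word $X^5YXY$ occurs here with coefficient $-2$. Thus $g\neq a^2$, and Theorem~\ref{thm:main} is proved.\qed

\begin{Rem}
Equation \eqref{eq:tri} holds for any family as in Theorem~\ref{thm:main}, and it determines the $\tau_n$ recursively. So the family is unique, and our $\Phi^t$ and $\tau_n$ are those of \cite{RW}. Integral formulas for them are given by \eqref{eq:rec}, \eqref{eq:F}, \eqref{eq:tau} and Proposition~\ref{prop:fam}.
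\end{Rem}

\appendix

\section{Explicit computation in degrees two and three}\label{app}

Let $z=s\in(0,1)$ and $h(s)=\frac{\log(1-s)}s+\frac{\log s}{1-s}$. By Lemma~\ref{lem:par}, $F_2=0$, $q_2=-p_2$ and $q_3=p_3$ on this interval. In degree $2$, Proposition~\ref{prop:key} gives
\[
p_2=[p_1,F_1]=\frac{2h(s)}{(2\pi i)^2}[X,Y],\qquad
\omega_2=-\frac{h(s)\,ds}{8\pi^2}[X,Y].
\]
This agrees with the weight form computed in \cite[Section 4]{AT}, and its integral over $(0,1)$ is $\frac1{24}[X,Y]$.

In degree $3$, the proposition gives $dF_3/ds=2p_3=[p_2,F_1]$. Since
\[
\int_0^1h(s)\log s\,ds=\int_0^1h(s)\log(1-s)\,ds=3\zeta(3),
\]
we obtain
\[
\tau_3=-5F_3(1)=\frac{60\,\zeta(3)}{(2\pi i)^3}\,[X+Y,[X,Y]].
\]
As $b_3=\frac1{30}$, the coefficient of $X^2Y$ in $\sigma_3=b_3\tau_3$ is $2\zeta(3)/(2\pi i)^3$. This is the value found from $\Phi_\KZ$ in Section~\ref{s:proof}.

\end{document}
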